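# Feasibility in Higher Types by Induction on Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignjatovic and Sharma proved that a type 2 functional is basic feasible exactly when an oracle Turing machine computes it within a second order polynomial time bound, each query counting as one step. They obtained this from the proof theory of a second order bounded arithmetic. We give a short direct proof by induction on the nesting depth of the time bound. A machine that aborts when a short query has a long answer needs one level of nesting less, and two bounded loops find a threshold at which it does not abort. The only result assumed is Cobham's theorem. The Kapron–Cook theorem and both closure theorems of Ignjatovic and Sharma follow.

## 1 Introduction

### 1.1 Recursion Theory of Feasible Functionals

Write $|x|$ for the binary length of $x$, with $|0|=0$. Cobham's theorem [1] says that the polynomial time functions are exactly those generated from $0$, $2x$, $2x+1$, the projections and $x\#y=2^{|x||y|}$ by composition and limited recursion on notation. Mehlhorn [8] carried this description over to functionals, and we use Townsend's form of the definition [9].

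Throughout, $\alpha=(\vec f,\vec x)$ stands for functions $f_1,\dots,f_k:\mathbb N\to\mathbb N$ and numbers $x_1,\dots,x_l$, where $k$ and $l$ are arbitrary. Functionals are total and take values in $\mathbb N$.

**Definition 1.** The class $\mathcal B$ of *basic feasible functionals* is generated from Cobham's initial functions and $Ap(f,x)=f(x)$ by expansion (adding unused arguments), composition (substituting functionals for number arguments), and *limited recursion on notation*. The last scheme yields $F$ from $G,H_1,H_2,K$ when
$$
\begin{aligned}
F(\alpha,0)&=G(\alpha),\\
F(\alpha,2y)&=H_1(\alpha,y,F(\alpha,y))\qquad(y>0),\\
F(\alpha,2y+1)&=H_2(\alpha,y,F(\alpha,y)),\\
|F(\alpha,y)|&\le |K(\alpha,y)|.
\end{aligned}
$$

By Cobham's theorem, $\mathcal B$ contains every polynomial time function.

**Definition 2** (Kapron and Cook [4]). The *norm* of $f$ is the function $|f|(n)=\max_{|z|\le n}|f(z)|$. *Second order polynomials* are the terms built from natural numbers and the lengths $|x_j|$ by sums, products and the operations $P\mapsto|f_i|(P)$. The *depth* of such a term is the largest number of nested norms in it. Terms of depth $0$ are ordinary polynomials.

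We abbreviate $P(|\vec f|,|\vec x|)$ to $P[\alpha]$ or $P[\vec f,\vec x]$. Ignjatovic and Sharma [3] considered two recursion schemes with such bounds.

**Definition 3.** $F$ is obtained from $G,H$ by *polynomially bounded recursion on notation* if, for some second order polynomial $Q$,
$$F(\alpha,0)=G(\alpha),\qquad F(\alpha,y)=H(\alpha,F(\alpha,\lfloor y/2\rfloor),y)\quad(y>0),$$
and $|F(\alpha,y)|\le Q[\alpha,y]$ for all $\alpha,y$.

**Definition 4.** Let $F^*(\alpha,0)=G(\alpha)$ and $F^*(\alpha,y+1)=H(\alpha,F^*(\alpha,y),y)$. Suppose that second order polynomials $P,Q$ satisfy the following for all arguments.

- (a) $|F^*(\alpha,y)|\le Q[\alpha]$ for $y\le P[\alpha]$.
- (b) $F^*(\alpha,y)=F^*(\alpha,P[\alpha])$ for $y\ge P[\alpha]$.
- (c) If $F^*(\vec g,\vec x,y)=F^*(\vec f,\vec x,y)$ holds for all $y\le P[\vec g,\vec x]$, then it holds for all $y$.

Then $F(\alpha)=F^*(\alpha,P[\alpha])$ is obtained from $G,H$ by *polynomially bounded recursion of polynomial length*.

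**Theorem** ([3]; Theorems 8 and 9 below). *The class $\mathcal B$ is closed under both schemes.*

### 1.2 Turing Machine Characterization

Our machines are deterministic multitape machines with an initially blank output tape. Each $f_i$ has a write-only query tape and a read-only answer tape. A query $z$ to $f_i$ puts $f_i(z)$ on the answer tape, clears the query tape and resets both heads. It costs one step, whatever the length of $f_i(z)$.

**Definition 5.** $F$ is *computable in polynomial time* if there are a machine and a second order polynomial $P$ such that, for every $\alpha$, the machine outputs $F(\alpha)$ within $P[\alpha]$ steps.

The main theorem of [3] is the following.

**Theorem** (Theorem 7 below). *A functional is computable in polynomial time if and only if it is basic feasible.*

Mehlhorn [8] had characterized $\mathcal B$ by running times bounded in terms of members of $\mathcal B$ itself. Kapron and Cook [4] had proved the statement above with each query charged the length of its answer (and at least one step). A run of at most $P$ steps has cost at most $P\cdot(1+\sum_i|f_i|(P))$ in their sense, so their theorem and Theorem 7 imply each other. Quoting their theorem would therefore only move the difficulty. We use neither it nor Mehlhorn's.

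### 1.3 Earlier Proofs

The obstacle is that a second order polynomial need not be majorized by the length of any member of $\mathcal B$. Hence it cannot serve as the clock of a simulation.

The proofs in [4] and [3] approximate it from below by evaluating the oracle at a tuple of points, with entries for all levels of nesting. The bound on each entry depends on the earlier entries, and this calls for a simultaneous scheme, multiple limited recursion on notation. The proof in [3] also brings the polynomial into a regular form, formalizes the computation in a second order version of $S^1_2$, and extracts a definition from a normalized derivation.

Later work takes the machine characterization as its starting point [5, 7]. In [6], certain iterators with a fixed number of size revisions are treated without it.

### 1.4 Proof Techniques

We remove one level of nesting at a time. Give the machine an extra input $w$, and let it abort and report $z$ when a short query $z$ has an answer longer than $2|w|$. The innermost norms in its time bound can then be replaced by $2|w|$. By induction, the aborting machine computes a member of $\mathcal B$.

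Now restart it repeatedly, each time taking as $w$ the answer that caused the last abort. Only the short query has to be stored between runs. If short means of length at most $n$, there are fewer than $2^n$ restarts, since no query is reported twice. Each restart more than doubles $|w|$. So after $n$ restarts either we have finished, or $w$ is long enough to serve as a clock for the whole process.

This argument needs no formal theory, no tuples of points, no simultaneous recursion and no normal form for polynomials. We do not reprove the characterization of $\mathcal B$ by bounded arithmetic in [3], which serves there as the tool for the three theorems above.

Several ingredients have precedents.

- Representing a long answer by its query goes back to [4]; see also [6].
- Bounding a run by passing to an oracle with some values erased is a standard device. It is used in [4], and in the proof given in [5] of a result of Cook [2].
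- Aborting and restarting a machine appears in the factorization theorem of Kapron and Steinberg [5].
- Doubling until an exponential search becomes affordable is the idea behind Lemma 7 of [3], and, as we recall it, a comparable case distinction occurs in [4]. Kawamura and Steinberg [7] describe a search that is paid for by the answers it finds.

What we add is the reduction of depth (Lemma 6) and its combination with a fixed point found by two loops (Lemma 5).

## 2 Second order polynomials

Second order polynomials are closed under substitution for the variables $|x_j|$. They are monotone in each $|x_j|$ and in each $f_i$, since $|g|(a)\le|f|(b)$ whenever $g\le f$ pointwise and $a\le b$. Sums and products do not raise the depth. We need one further fact.

**Lemma 1.** *Let $P[\alpha]$ have depth $d\ge1$. There are an ordinary polynomial $p$ and a second order polynomial $P'[\alpha,w]$ of depth $d-1$ such that*
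$$P[\vec g,\vec x]\le P'[\vec f,\vec x,w]$$
*whenever, for every $i$, we have $g_i\le f_i$ pointwise and $|g_i|(p(|\vec x|))\le 2|w|$.*

**Proof.** Call a subterm $|f_i|(q)$ of $P$ *innermost* if $q$ has depth $0$. Let $p$ be the sum of all such $q$, and obtain $P'$ by replacing every innermost subterm with $2|w|$. This lowers the depth by one.

Under the hypothesis, every innermost subterm evaluated at $\vec g$ is at most $2|w|$. By monotonicity, the inequality passes through the remaining sums, products and norms. ∎

## 3 Machines and Iteration

Fix a machine $M$. The *description* of a configuration of $M$ is a number coding, in any standard way:

- the state and the contents of all tapes other than the answer tapes;
- all head positions, in unary;
- for each $i$, the latest query to $f_i$, if there has been one.

Answers are left out because they can be requested again. Descriptions have three properties.

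**(D1)** After $t$ steps the description has length $O(t+\sum_j|x_j|+1)$, however long the answers were.

**(D2)** Let $S(\vec f,c)$ be the description that follows $c$, or $c$ itself if $M$ has halted. It is a polynomial time function of $c$ and the symbols scanned on the answer tapes. Each such symbol is a blank or a digit of some $f_i(z)$, where $z$ and the position are recorded in $c$. Thus $S$ is a composition of polynomial time functions and $Ap$, and so $S\in\mathcal B$.

**(D3)** Another machine can obtain those symbols by repeating the recorded queries and moving to the recorded positions. It can therefore simulate $t$ steps of $M$ in time bounded by an ordinary polynomial in $t+\sum_j|x_j|$.

We first dispose of the routine inclusion.

**Lemma 2.** *The functionals computable in polynomial time are closed under polynomially bounded recursion on notation, and they include $\mathcal B$.*

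**Proof.** By (D3), machines can be called as subroutines with polynomial overhead. A time bound also bounds the length of the output. Since second order polynomials are closed under substitution, this gives closure under composition. Expansion is immediate. The initial functions run in polynomial time, and $Ap$ takes $O(|x|+|f|(|x|)+1)$ steps.

For the scheme of Definition 3, evaluate $F$ on the successive binary prefixes of $y$. This takes one call to $G$ and $|y|$ calls to $H$. By monotonicity, the two extra arguments of $H$ have lengths at most $Q[\alpha,y]$ and $|y|$. The total time is thus bounded by a second order polynomial.

Limited recursion on notation is the special case in which $Q$ is a time bound for $K$, and $H$ calls $H_1$ or $H_2$ according to the last digit of $y$. The inclusion of $\mathcal B$ follows by induction on definitions. ∎

For the converse, we use recursion only in the following form.

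**Lemma 3.** *Let $G,S\in\mathcal B$, and put $v_0=G(\alpha)$ and $v_{j+1}=S(\alpha,v_j)$. Suppose that an ordinary polynomial $q$ satisfies $|v_j|\le q(|\vec x|)$ for all $\alpha$ and $j$. Then $I(\alpha,u)=v_{|u|}$ belongs to $\mathcal B$.*

**Proof.** This is limited recursion on notation with $H_1(\alpha,y,v)=H_2(\alpha,y,v)=S(\alpha,v)$. The bound is the polynomial time function $2^{q(|\vec x|)}-1$. ∎

**Lemma 4.** *If a machine computes $F$ within an ordinary polynomial time bound $p(|\vec x|)$, then $F\in\mathcal B$.*

**Proof.** By (D1) and (D2), Lemma 3 applies to the sequence of descriptions. Then $I(\alpha,2^{p(|\vec x|)}-1)$ is the halting description, and a polynomial time function reads $F(\alpha)$ from it. ∎

The next lemma supplies the missing clock.

**Lemma 5.** *Let $h,N\in\mathcal B$, and let $p$ be an ordinary polynomial. Suppose that whenever $z'=N(\alpha,z)$ differs from $z$,*
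$$|z'|\le p(|\vec x|)\qquad\text{and}\qquad |h(\alpha,z')|>2\,|h(\alpha,z)|.$$
*Then some $Z\in\mathcal B$ satisfies $N(\alpha,Z(\alpha))=Z(\alpha)$ for all $\alpha$.*

**Proof.** Put $n=p(|\vec x|)$, $z_0=0$ and $z_{j+1}=N(\alpha,z_j)$. Every $z_j$ is less than $2^n$. By Lemma 3, the functional $I(\alpha,u)=z_{|u|}$ is in $\mathcal B$.

Write $a_j=|h(\alpha,z_j)|$. As long as the sequence $z_j$ moves, $a_{j+1}\ge2a_j+1$, so no value $z_j$ is repeated. Hence there is a least $m$ with $z_{m+1}=z_m$, and
$$m\le 2^n-1,\qquad a_j\ge 2^j-1\quad(j\le m).$$
If $m>n$, these inequalities give $m\le a_n$. So in every case $m\le\max(n,a_n)$.

Let $b=2^n-1$, a polynomial time function of $\vec x$ of length $n$, and define
$$Z(\alpha)=I\Big(\alpha,\ \max\big(b,\ h(\alpha,I(\alpha,b))\big)\Big).$$
Then $Z\in\mathcal B$, and $Z(\alpha)=z_{\max(n,a_n)}=z_m$. ∎

**Lemma 6.** *Suppose that $F$ is computable within a time bound of depth $d\ge1$. Then there are an ordinary polynomial $p$ and a functional $F'(\alpha,w)$, computable within a time bound of depth at most $d-1$, such that for all $\alpha,w$ either*

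1. *$F'(\alpha,w)=2F(\alpha)$, or*
2. *$F'(\alpha,w)=2z+1$, where $|z|\le p(|\vec x|)$ and $|f_i(z)|>2|w|$ for some $i$.*

**Proof.** Let $M$ compute $F$ within the bound $P$ of depth $d$, and take $p$ and $P'$ from Lemma 1. Call a query $z$ to $f_i$ *oversized* if $|z|\le p(|\vec x|)$ and $|f_i(z)|>2|w|$. This can be tested by reading at most $2|w|+1$ cells of the answer.

The machine for $F'$ simulates $M$ as in (D3) and tests each query. At the first oversized query $z$ it stops with output $2z+1$. If $M$ halts without making one, it outputs twice the output of $M$. Thus 1 or 2 holds.

To bound the time, fix $\alpha,w$ and define
$$
g_i(z)=\begin{cases}0&\text{if $z$ is an oversized query to $f_i$,}\\ f_i(z)&\text{otherwise.}\end{cases}
$$
The runs of $M$ with oracles $\vec f$ and $\vec g$ coincide until an oversized query is answered, and at that point the simulation stops. The time bound of $M$ holds for all oracles, including $\vec g$. So the number of simulated steps is at most $P[\vec g,\vec x]$, which by Lemma 1 is at most $P'[\alpha,w]$.

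By (D3), the total time, including the tests, is bounded by an ordinary polynomial in
$$P'[\alpha,w]+p(|\vec x|)+|w|+\textstyle\sum_j|x_j|.$$
This is a second order polynomial of depth at most $d-1$. ∎

The three theorems now follow.

**Theorem 7.** *A functional is computable in polynomial time if and only if it is basic feasible.*

**Proof.** Lemma 2 gives one direction. For the other, we use induction on the depth $d$ of the time bound, for all numbers of arguments at once. Lemma 4 is the case $d=0$.

Let $d\ge1$, and take $p$ and $F'$ from Lemma 6. By the induction hypothesis, $F'\in\mathcal B$. Define $h,N\in\mathcal B$ by
$$
h(\alpha,z)=\max_i f_i(z),\qquad
N(\alpha,z)=\begin{cases}z'&\text{if }F'(\alpha,h(\alpha,z))=2z'+1,\\ z&\text{if }F'(\alpha,h(\alpha,z))\text{ is even.}\end{cases}
$$
In the odd case, Lemma 6 gives $|z'|\le p(|\vec x|)$ and $|h(\alpha,z')|>2|h(\alpha,z)|$; in particular $z'\ne z$. So Lemma 5 applies, and its fixed point $Z(\alpha)$ falls under the even case. By Lemma 6,
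$$F(\alpha)=\tfrac12\,F'\big(\alpha,h(\alpha,Z(\alpha))\big).$$
Hence $F\in\mathcal B$. ∎

**Theorem 8.** *If $F$ is obtained from $G,H\in\mathcal B$ by polynomially bounded recursion on notation, then $F\in\mathcal B$.*

**Proof.** By Lemma 2, $F$ is computable in polynomial time. Apply Theorem 7. ∎

**Theorem 9.** *If $F$ is obtained from $G,H\in\mathcal B$ by polynomially bounded recursion of polynomial length, then $F\in\mathcal B$.*

**Proof.** By Theorem 7 it suffices to compute $F$ in polynomial time. Using polynomial time machines for $G$ and $H$, compute $F^*(\alpha,t)$ for $t=0,1,2,\dots$, and keep a table of all queries with their complete answers. After stage $t$, let $\vec g$ agree with the table and be $0$ elsewhere. If $t\ge P[\vec g,\vec x]$, stop and output $F^*(\alpha,t)$. Since $P[\vec g,\vec x]\le P[\alpha]$, this happens at some $t\le P[\alpha]$.

*Correctness.* Consider $t$ and $\vec g$ at the moment of stopping. The computations so far would have been the same with the oracles $\vec g$. So $F^*(\vec g,\vec x,y)=F^*(\alpha,y)$ for all $y\le t$, and by (c) for all $y$. Both $t$ and $P[\alpha]$ are at least $P[\vec g,\vec x]$, so (b), applied to $\vec g$, gives
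$$F^*(\alpha,t)=F^*(\vec g,\vec x,t)=F^*(\vec g,\vec x,P[\alpha])=F(\alpha).$$

*Time.* There are at most $P[\alpha]+1$ stages. By (a), a single second order polynomial $R[\alpha]$ bounds the running time of every call to $G$ or $H$. Each call adds at most $R$ entries to the table, each of length $O(R+\sum_i|f_i|(R)+1)$. Thus a second order polynomial bounds the length of the table.

Any value of a norm $|g_i|$ is found by scanning the table, and is at most the length of the table. The stopping test therefore takes time polynomial in that length, $t$ and $|\vec x|$. The total time is bounded by a second order polynomial. ∎

## 4 The Bibliography

[1] A. Cobham, The intrinsic computational difficulty of functions, in *Logic, Methodology and Philosophy of Science*, North-Holland, 1965, 24–30.

[2] S. A. Cook, Computability and complexity of higher type functions, in *Logic from Computer Science*, Springer, 1992, 51–72.

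[3] A. Ignjatovic and A. Sharma, Some applications of logic to feasibility in higher types, *ACM Transactions on Computational Logic* 5 (2004), 332–350. Numbering refers to arXiv:cs/0204045.

[4] B. M. Kapron and S. A. Cook, A new characterization of type-2 feasibility, *SIAM Journal on Computing* 25 (1996), 117–132.

[5] B. M. Kapron and F. Steinberg, Type-two polynomial-time and restricted lookahead, *Theoretical Computer Science* 813 (2020); arXiv:1801.07485.

[6] B. M. Kapron and F. Steinberg, Type-two iteration with bounded query revision, arXiv:1908.04923, 2019.

[7] A. Kawamura and F. Steinberg, Polynomial running times for polynomial-time oracle machines, FSCD 2017; arXiv:1704.01405.

[8] K. Mehlhorn, Polynomial and abstract subrecursive classes, *Journal of Computer and System Sciences* 12 (1976), 147–178.

[9] M. Townsend, Complexity for type-2 relations, *Notre Dame Journal of Formal Logic* 31 (1990), 241–262.
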